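\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfx}{\mathbf x}
\newcommand{\exc}{\mathrm{exc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Defect relation through an auxiliary polynomial]
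{Defect relation of $n+1$ components\\ through an auxiliary polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 30D35;
Secondary 32H30, 32Q45.}

\begin{abstract}
We give a short proof of the theorems of Ru and Wang on the defect relation
for $n+1$ moving hypersurfaces of $\PP^n$, including the underlying estimate
for multiple zeros and the effective exceptional set. A dimension count
replaces the GCD theorem, and the exceptional set is written down in terms of
resultants in one variable. From Nevanlinna theory we use only the First Main
Theorem and the lemma on the logarithmic derivative. The same argument gives
the truncated defect relation in every dimension.
\end{abstract}

\maketitle

\section{Motivations}

Consider $n+1$ hypersurfaces $D_0,\dots,D_n$ of $\PP^n(\CC)$ which intersect
transversally and have total degree at least $n+2$. Noguchi, Winkelmann and
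Yamanoi \cite{NWY07} proved that an entire curve omitting all of them is
algebraically degenerate. Behind this lies their theorem that an entire curve
in a torus is seldom tangent to a divisor.

\begin{tha}[\cite{NWY08}]
Let $D$ be a reduced algebraic divisor on $(\CC^*)^n\subset\PP^n(\CC)$, and let
$\bfg:\CC\to(\CC^*)^n$ be holomorphic with Zariski dense image. Then, for every
$\epsilon>0$,
\[
N_{\bfg}(D,r)-N^{(1)}_{\bfg}(D,r)\le_{\exc}\epsilon T_{\bfg}(r).
\]
\end{tha}

The two statements are linked by the finite map $\PP^n\to\PP^n$ defined by
suitable powers of the equations of the $D_i$. It sends their complement to the
torus, and it turns intersections with the ramification divisor into tangencies
with the branch divisor. By carrying Theorem~A over to parabolic Riemann
surfaces, Chen, Huynh, Sun and Xie obtained a quantitative statement.

\begin{thb}[\cite{CHSX}]
For $D_0,\dots,D_n$ as above, every holomorphic curve $\bff:\CC\to\PP^n(\CC)$
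with Zariski dense image satisfies $\sum_{i=0}^n\delta_{\bff}(D_i)<n+1$.
\end{thb}

Ru and Wang \cite{RW}, building on \cite{GNSW,GSW21,GSW22}, extended both
theorems to moving targets. They also replaced Zariski density by the condition
that the curve does not lie in one effectively computable hypersurface, and for
$n=2$ they treated truncated defects. Their main tool is the GCD theorem of
Levin and Wang \cite{LW}, which rests on a general form of Cartan's Second Main
Theorem. They use in addition a truncated Second Main Theorem for the unit
equation, and they build the exceptional set in $n-1$ rounds of specialization.

Here we prove the three main theorems of \cite{RW} without the GCD theorem and
without any Second Main Theorem. Two points make the proof short.

The first is that it suffices to count multiple zeros \emph{without}
multiplicity, because Borel's classical differentiation argument \cite{Borel}
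bounds their orders (Lemma~\ref{borel}). For such a count one auxiliary
polynomial, in the manner of Stepanov \cite{Stepanov}, is enough
(Proposition~\ref{common}). The principle that a subvariety of codimension two
imposes few enough conditions for this purpose is due to Yamanoi
\cite{Yamanoi}; see also \cite[Section~5]{NWY08} and the recent paper
\cite{ZWang}. Those works use nonreduced subschemes of jet spaces. We work over
the field of small functions, where the construction is a few lines of linear
algebra, is effective, and allows moving coefficients.

The second is that we restrict the given polynomial to the orbits of
one-parameter subgroups of bounded size through the curve, and ask that it stay
square-free on each of them. This condition is inherited when a variable is
eliminated, so no exceptional set has to be tracked through the induction
(Proposition~\ref{multiple}). It is guaranteed at the end by explicit
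resultants.

The remaining ideas come from earlier work. The derivation $D_{\bfu}$, and its
use to pass from multiple zeros to common zeros of coprime polynomials, are due
to Corvaja and Zannier \cite{CZ} and to Guo, Sun and Wang \cite{GSW21,GSW22}.
Eliminating a variable by a multiplicative relation, and excluding vanishing
subsums, are taken from \cite{GNSW,RW}; for $n=2$ a resultant is used in
\cite[Section~6]{RW}. Section~\ref{sec:deg} is the ramification argument of
\cite{GSW22,RW}, whose Jacobian hypersurface appears for $n=2$ in \cite{BD,CZ}.
We prove everything that we need from these sources.

\section{Statement of the results}

Our notation for Nevanlinna's functions is that of \cite{RW}; see \cite{Ru} for
the basic theory. The symbols $\le_{\exc}$ and $\ge_{\exc}$ denote inequalities
valid for $r\ge1$ outside a set of finite measure. Let $\MM$ be the field of
meromorphic functions on $\CC$, and fix a subfield $K\subset\MM$. For $h\in\MM$,
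the formula $h\ne0$ means that $h$ is not identically zero. A holomorphic curve
in $\PP^n$ is written $\bfg=(g_0,\dots,g_n)$, with entire $g_i$ having no common
zero, and
\[
K_{\bfg}:=\{a\in\MM: T_a(r)={\rm o}(T_{\bfg}(r))\}.
\]
A \emph{form} is a homogeneous polynomial. If $F$ is a form of degree $d\ge1$
over $K_{\bfg}$ with $F(\bfg)\neq0$, the defects of $D=[F=0]$ are
\[
\delta_{\bfg}(D)=1-\limsup_{r\to\infty}\frac{N_{F(\bfg)}(0,r)}{dT_{\bfg}(r)},
\qquad
\delta^{(1)}_{\bfg}(D)=1-\limsup_{r\to\infty}
\frac{N^{(1)}_{F(\bfg)}(0,r)}{dT_{\bfg}(r)}.
\]

Forms over $K$ are in \emph{weakly general position} if evaluating their
coefficients at some $z_0\in\CC$ gives hypersurfaces in general position. For
the family $F,x_0,\dots,x_n$ this says exactly that each of
$x_0^d,\dots,x_n^d$ occurs in $F$. We say that $n+1$ forms over $K$
\emph{intersect transversally at $z_0$} if their coefficients are holomorphic at
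$z_0$, the evaluated forms have no common zero in $\PP^n(\CC)$, and any $n$ of
the evaluated forms have linearly independent differentials at their nontrivial
common zeros.

\begin{theorem}\label{thm1}
Let $F\in K[x_0,\dots,x_n]$ be a form of degree $d\ge1$ without monomial or
repeated factors, and let $\epsilon>0$. There is a nonzero form
$\Phi\in K[x_0,\dots,x_n]$ with the following property. Let
$\bfg:\CC\to\PP^n$ be a nonconstant holomorphic curve with $K\subset K_{\bfg}$
and $\Phi(\bfg)\ne0$.
\begin{enumerate}
\item[(a)] If $N_{g_i}(0,r)={\rm o}(T_{\bfg}(r))$ for all $i$, then
\begin{equation}\label{eq:main1}
N_{F(\bfg)}(0,r)-N^{(1)}_{F(\bfg)}(0,r)\le_{\exc}\epsilon T_{\bfg}(r).
\end{equation}
\item[(b)] If $N^{(1)}_{g_i}(0,r)={\rm o}(T_{\bfg}(r))$ for all $i$, and
$F,x_0,\dots,x_n$ are in weakly general position, then \eqref{eq:main1} holds
and
\begin{equation}\label{eq:main2}
N^{(1)}_{F(\bfg)}(0,r)\ge_{\exc}(d-\epsilon)T_{\bfg}(r).
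\end{equation}
\end{enumerate}
The form $\Phi$ depends only on $F$ and $\epsilon$ and is given by
\eqref{eq:Phi}. Its degree is effectively bounded in terms of $n$, $d$ and
$\epsilon$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $F_0,\dots,F_n\in K[x_0,\dots,x_n]$ be forms of positive degrees
$d_0,\dots,d_n$, with $\sum d_i\ge n+2$, which intersect transversally at some
$z_0\in\CC$. There is a nonzero form $B\in K[x_0,\dots,x_n]$, divisible by
$F_0\cdots F_n$, such that $B(\bff)=0$ for every nonconstant holomorphic curve
$\bff:\CC\to\PP^n$ satisfying $K\subset K_{\bff}$ and
\begin{equation}\label{eq:few}
N^{(1)}_{F_i(\bff)}(0,r)={\rm o}(T_{\bff}(r)),\qquad 0\le i\le n.
\end{equation}
One can compute $B$ effectively from the $F_i$, and bound its degree effectively
in terms of $n,d_0,\dots,d_n$.
\end{theorem}

\begin{theorem}[Defect relation]\label{thm3}
Let $F_0,\dots,F_n$ and $B$ be as in Theorem~\ref{thm2}, and put $D_i=[F_i=0]$.
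Every nonconstant holomorphic curve $\bff:\CC\to\PP^n$ with $K\subset K_{\bff}$
and $B(\bff)\ne0$ satisfies
\[
\sum_{i=0}^n\delta_{\bff}(D_i)\le\sum_{i=0}^n\delta^{(1)}_{\bff}(D_i)<n+1.
\]
\end{theorem}

These statements contain Theorems 1, 2 and 3 of \cite{RW}, with the exceptional
set $Z=[\Phi=0]$ in the first. In \cite{RW} the truncated hypotheses and the
truncated defects are treated for $n=2$. For constant coefficients and curves
that are highly ramified over the boundary, related results in all dimensions
are proved in \cite{RW2} by means of parabolic Riemann surfaces. The case
$K=\CC$ of Theorem~\ref{thm3} reads as follows.

\begin{corollary}
Suppose that $D_0,\dots,D_n\subset\PP^n(\CC)$ are hypersurfaces which intersect
transversally and are not all hyperplanes. Then
$\sum_i\delta_{\bff}(D_i)\le\sum_i\delta^{(1)}_{\bff}(D_i)<n+1$ for all
nonconstant entire curves $\bff$ not lying in a certain effectively computable
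hypersurface, whose degree is effectively bounded in terms of $n$ and the
$\deg D_i$.
\end{corollary}

\section{Preliminaries and the auxiliary polynomial}\label{sec:prelim}

\subsection{Preliminaries}
Fix a positive function $T(r)$ with $\log r={\rm o}(T(r))$; it will later be
$T_{\bfg}(r)$. We write $S(r)$ for any quantity which is ${\rm o}(T(r))$ as
$r\to\infty$ outside a set of finite measure. For $h\in\MM^*$ and $j\ge0$, the
lemma on the logarithmic derivative gives
\begin{equation}\label{eq:ldl}
m_{h^{(j)}/h}(\infty,r)=S(r)\qquad\text{if } T_h(r)\le_{\exc}{\rm O}(T(r)).
\end{equation}
Put
\[
k:=\{a\in\MM:T_a(r)=S(r)\},\qquad U:=\{u\in\MM^*:u'/u\in k\}.
\]
Then $k$ is a field containing $\CC$, closed under differentiation by
\eqref{eq:ldl}, and $U$ is a multiplicative group containing $k^*$. If $w\in\MM$
and $w^j\in k$ for some $j\ge1$, then $w\in k$.

For a closed discrete set $E\subset\CC$, let $N(E,r)$ be its counting function,
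each point being counted once. Call $E$ \emph{thin} if $N(E,r)=S(r)$. The zeros
and poles of any $u\in U$ form a thin set, since they are the poles of $u'/u$.

\begin{lemma}\label{borel}
Let $h=h_1+\dots+h_q$ with $q\ge1$ and $h_i\in U$. Assume either that
\begin{enumerate}
\item[(i)] $h_i/h_j\notin k$ whenever $i\ne j$, or that
\item[(ii)] no nonempty subsum of $h_1+\dots+h_q$ is zero.
\end{enumerate}
Then every $h_i$ lies in $kh+kh'+\dots+kh^{(q-1)}$. In particular $h\ne0$.
\end{lemma}

\begin{proof}
Under (i) we use induction on $q$, the case $q=1$ being trivial. We have
\[
h'-\frac{h_q'}{h_q}\,h=\sum_{i<q}c_ih_i,\qquad
c_i=\frac{h_i'}{h_i}-\frac{h_q'}{h_q}\in k,
\]
and $c_i\ne0$ because $h_i/h_q$ is not constant. The induction hypothesis
applied to this sum gives the assertion for $h_1,\dots,h_{q-1}$, hence also for
$h_q=h-\sum_{i<q}h_i$.

Under (ii), group the $h_i$ by their classes in $U/k^*$. The sum of a group is a
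nonzero $k$-multiple of each of its members, and (i) applies to these sums.
\end{proof}

Let $\bfu=(u_1,\dots,u_n)\in U^n$. For $\bfa\in\ZZ^n$ write
$\bfu^{\bfa}=u_1^{a_1}\cdots u_n^{a_n}$ and $\|\bfa\|=\max|a_i|$. We call $\bfu$
\emph{$m$-independent} if $\bfu^{\bfa}\notin k$ whenever $0<\|\bfa\|\le m$. Let
$P\in k[x_1,\dots,x_n]$ be nonzero. Lemma~\ref{borel}(i) shows that
\begin{equation}\label{eq:nonzero}
P(\bfu)\ne0\qquad\text{if $\bfu$ is $m$-independent and $\deg P\le m$}.
\end{equation}
Estimating $\log^+|P(\bfu)|$ and the pole orders of $P(\bfu)$ by the largest
term, we get for any $\bfu$
\begin{equation}\label{eq:height}
T_{P(\bfu)}(r)\le\deg P\cdot\sum_{i=1}^nT_{u_i}(r)+S(r).
\end{equation}
Let $D_{\bfu}$ be the derivation of $k[x_1,\dots,x_n]$ which is $d/dz$ on $k$
and sends $x_i$ to $(u_i'/u_i)x_i$. It does not raise degrees, and
\begin{equation}\label{eq:D}
D_{\bfu}(\alpha\bfx^{\bfa})
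=\frac{(\alpha\bfu^{\bfa})'}{\alpha\bfu^{\bfa}}\,\alpha\bfx^{\bfa}
\quad(\alpha\in k^*),\qquad (D_{\bfu}P)(\bfu)=P(\bfu)'.
\end{equation}

\subsection{The auxiliary polynomial}
The next statement takes the place of the GCD theorem.

\begin{proposition}\label{common}
Let $G,H\in k[x_1,\dots,x_n]$ be coprime, with $\deg G=d\ge1$ and $\deg H\le d$.
Let $s\ge2$ and $m\ge sn^2d^2$ be integers, and let $\bfu\in U^n$ be
$m$-independent. Then the set $E$ of common zeros of $G(\bfu)$ and $H(\bfu)$
satisfies
\[
N(E,r)\le\frac1s\sum_{i=1}^nT_{u_i}(r)+S(r).
\]
\end{proposition}

\begin{proof}
Let $V_j$ be the $k$-space of polynomials of degree at most $j$. It has
dimension $p(j)=\binom{j+n}{n}$. Put $W=GV_{m-d}+HV_{m-d}\subset V_m$. If
$GP_1+HP_2=0$ with $P_1,P_2\in V_{m-d}$, then $P_2\in GV_{m-2d}$ by coprimality,
and $P_2$ determines $P_1$. As $p$ is a polynomial of degree $n$ with positive
coefficients, it follows that
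\[
c:=\dim V_m/W\le p(m)-2p(m-d)+p(m-2d)\le d^2p''(m)<\frac{n^2d^2}{m^2}\,p(m).
\]
Thus $\ell c<p(m)$ for $\ell:=sm$.

Let $W_j$ be the set of $P\in V_m$ such that $D_{\bfu}^iP\in W$ for $0\le i<j$;
in particular $W_0=V_m$. By Leibniz's rule $W_j$ is a $k$-subspace, and
\[
D_{\bfu}^j(\alpha P)\equiv\alpha D_{\bfu}^jP\pmod W
\qquad(\alpha\in k,\ P\in W_j).
\]
So $D_{\bfu}^j$ induces a $k$-linear map $W_j\to V_m/W$, whose kernel is
$W_{j+1}$. Hence $\dim W_\ell\ge p(m)-\ell c>0$. Choose a nonzero $P\in W_\ell$.
Then $P(\bfu)\ne0$ by \eqref{eq:nonzero}, and by \eqref{eq:D} there are
polynomials $P_j,Q_j$ over $k$ with
\[
P(\bfu)^{(j)}=G(\bfu)P_j(\bfu)+H(\bfu)Q_j(\bfu),\qquad 0\le j<\ell.
\]
The poles of the $P_j(\bfu)$ and $Q_j(\bfu)$ form a thin set. At every other
point of $E$, the function $P(\bfu)$ vanishes to order at least $\ell$. The
First Main Theorem and \eqref{eq:height} now give
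\[
sm\,N(E,r)\le N_{P(\bfu)}(0,r)+S(r)\le m\sum_{i=1}^nT_{u_i}(r)+S(r).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Counting multiple zeros}
For $h\in\MM^*$, let $N^*_h(r)$ be the counting function of the multiple zeros
of $h$, each counted once. Multiplying $h$ by an element of $U$ changes
$N^*_h(r)$ only by $S(r)$.

Let $t$ be an indeterminate. For $G\in k[x_1,\dots,x_n]$, $\bfu\in U^n$ and
$\bfb\in\ZZ^n$, put
\[
G(\bfu t^{\bfb}):=G(u_1t^{b_1},\dots,u_nt^{b_n})\in\MM[t,t^{-1}].
\]
The units of $\MM[t,t^{-1}]$ are the elements with exactly one term. An element
is \emph{square-free} if it is nonzero and not divisible by the square of a
non-unit.

\begin{proposition}\label{multiple}
For integers $n\ge0$, $d\ge1$ and $s\ge2$ there is an effectively computable
integer $L=L(n,d,s)\ge1$, depending on nothing else, with the following
property. Let $\bfu\in U^n$, and let $G\in k[x_1,\dots,x_n]$ have degree at most
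$d$. If $G(\bfu t^{\bfb})$ is square-free for all $\bfb\in\ZZ^n$ with
$\|\bfb\|\le L$, then
\[
N^*_{G(\bfu)}(r)\le\frac1s\sum_{i=1}^nT_{u_i}(r)+S(r).
\]
\end{proposition}

\begin{proof}
Taking $\bfb=0$ shows that $G(\bfu)\neq0$. If $G\in k^*$, its zeros form a thin
set and we are done. In particular we may take $L(0,d,s)=1$.

Let $n\ge1$, argue by induction on $n$, and put $m=sn^2d^2$. For each primitive
$\bfa\in\ZZ^n$ with $\|\bfa\|\le m$, Euclid's algorithm gives a matrix
$\Gamma\in\GL_n(\ZZ)$ with last row $\bfa$. Let $C$ be an integer which bounds
the sum of the absolute values of the entries, for each of these finitely many
matrices and for each of their inverses. Define
\[
L(n,d,s):=C\cdot L(n-1,\,2nCd,\,Cs).
\]

\smallskip
\emph{Case 1: $\bfu$ is $m$-independent.} Dividing $G$ by a monomial affects
neither the hypothesis nor the conclusion. So we may assume that $G$ is
nonconstant and has no monomial factor. A multiple zero of $G(\bfu)$ is also a
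zero of $(D_{\bfu}G)(\bfu)$. By Proposition~\ref{common}, it is therefore enough
to prove that $G$ and $D_{\bfu}G$ are coprime.

Suppose that $Q$ is a common irreducible factor. It is not a monomial, so it has
two terms $\alpha\bfx^{\bfa}$ and $\beta\bfx^{\tilde\bfa}$ with
$a_i\ne\tilde a_i$ for some $i$. By the product rule, $Q\mid D_{\bfu}Q$ or
$Q^2\mid G$.

If $Q\mid D_{\bfu}Q$, then $D_{\bfu}Q=\gamma Q$ with $\gamma\in k$, by comparing
degrees. By \eqref{eq:D}, both $\alpha\bfu^{\bfa}$ and $\beta\bfu^{\tilde\bfa}$
have logarithmic derivative $\gamma$. Their quotient is constant, so
$\bfu^{\bfa-\tilde\bfa}\in k$. This contradicts $m$-independence.

If $Q^2\mid G$, let $\bfb$ be the $i$th standard basis vector. By
\eqref{eq:nonzero}, the coefficients of $t^{a_i}$ and $t^{\tilde a_i}$ in
$Q(\bfu t^{\bfb})$ are nonzero. Thus $Q(\bfu t^{\bfb})$ is a non-unit whose
square divides $G(\bfu t^{\bfb})$, contrary to the hypothesis.

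\smallskip
\emph{Case 2: $\bfu^{\bfa}\in k$ for some $\bfa$ with $0<\|\bfa\|\le m$.}
Extracting a root, we may assume that $\bfa$ is primitive. Let
$\Gamma_1,\dots,\Gamma_n=\bfa$ be the rows of the corresponding matrix $\Gamma$,
and put
\[
y_i=\bfx^{\Gamma_i},\qquad w_i=\bfu^{\Gamma_i},\qquad
\bfw=(w_1,\dots,w_{n-1})\in U^{n-1}.
\]
Then $G=\tilde G(y_1,\dots,y_n)$ for a Laurent polynomial $\tilde G$ whose
exponents have absolute value at most $Cd$. Since $w_n\in k^*$,
\[
G_1:=(y_1\cdots y_{n-1})^{Cd}\,\tilde G(y_1,\dots,y_{n-1},w_n)
\]
is a polynomial over $k$ of degree at most $2nCd$, and
$G_1(\bfw)/G(\bfu)\in U$.

Given $\bfb'\in\ZZ^{n-1}$, define $\bfb\in\ZZ^n$ by $\Gamma\bfb=(\bfb',0)$, so
that $\|\bfb\|\le C\|\bfb'\|$. The substitution $\bfx=\bfu t^{\bfb}$ gives
$(y_1,\dots,y_n)=(\bfw t^{\bfb'},w_n)$. Hence $G_1(\bfw t^{\bfb'})$ is a unit
times $G(\bfu t^{\bfb})$, and it is square-free for
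$\|\bfb'\|\le L(n-1,2nCd,Cs)$. By induction,
\[
N^*_{G(\bfu)}(r)=N^*_{G_1(\bfw)}(r)+S(r)
\le\frac1{Cs}\sum_{i=1}^{n-1}T_{w_i}(r)+S(r).
\]
Since $\sum_i T_{w_i}(r)\le C\sum_i T_{u_i}(r)+{\rm O}(1)$, this completes the
proof.
\end{proof}

\subsection{The exceptional set}
Let $F$ and $\epsilon$ be as in Theorem~\ref{thm1}. From now on
$\bfx=(x_0,\dots,x_n)$. For $\bfb\in\ZZ^n$ write
\begin{equation}\label{eq:Fb}
F(x_0,x_1t^{b_1},\dots,x_nt^{b_n})=t^{\nu}F_{\bfb}(\bfx,t),
\end{equation}
where $\nu\in\ZZ$ and $F_{\bfb}\in K[\bfx,t]$ is not divisible by $t$. Put
\[
R_{\bfb}:=\Res_t\bigl(F_{\bfb},\partial F_{\bfb}/\partial t\bigr)\in K[\bfx],
\]
with the convention that $R_{\bfb}=F$ if $F_{\bfb}$ does not involve $t$.

\begin{lemma}\label{resultant}
The polynomial $R_{\bfb}$ is a nonzero form of degree at most
$\max\{d,4d^2\|\bfb\|\}$. If $R_{\bfb}(\bfg)\ne0$, then $F_{\bfb}(\bfg,t)$ is
square-free.
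\end{lemma}

\begin{proof}
The substitution in \eqref{eq:Fb} is an automorphism of $K[\bfx,t,t^{-1}]$, and
$t\nmid F_{\bfb}$. So $F_{\bfb}$ has no repeated factor in $K[\bfx,t]$, nor, by
Gauss's lemma, in $K(\bfx)[t]$. As the characteristic is zero, $R_{\bfb}\ne0$.
The coefficients of $F_{\bfb}$ are forms of degree $d$ and
$\deg_tF_{\bfb}\le2d\|\bfb\|$, so the Sylvester determinant is a form of degree
at most $4d^2\|\bfb\|$. Finally, $R_{\bfb}$ lies in the ideal
$(F_{\bfb},\partial F_{\bfb}/\partial t)$ of $K[\bfx,t]$. If
$R_{\bfb}(\bfg)\ne0$, then $F_{\bfb}(\bfg,t)$ and its $t$-derivative generate
the unit ideal of $\MM[t]$.
\end{proof}

Write $F=\sum_{\bfa\in I}\alpha_{\bfa}\bfx^{\bfa}$ with all $\alpha_{\bfa}\ne0$.
Put $q=\binom{n+d}{n}\ge|I|$, $s=\lceil2nq/\epsilon\rceil+1$ and $L=L(n,d,s)$.
We define
\begin{equation}\label{eq:Phi}
\Phi:=x_0\cdots x_n\cdot
\prod_{\emptyset\ne I'\subseteq I}
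\Bigl(\sum_{\bfa\in I'}\alpha_{\bfa}\bfx^{\bfa}\Bigr)
\cdot\prod_{\|\bfb\|\le L}R_{\bfb}.
\end{equation}
This is a nonzero form over $K$, divisible by $F$, and
\[
\deg\Phi\le n+1+2^qd+4d^2L(2L+1)^n.
\]

\subsection{Proof of Theorem \ref{thm1}}
Let $\bfg$ satisfy the hypotheses of (a) or (b). In both cases $g_i\neq0$ and
$N^{(1)}_{g_i}(0,r)={\rm o}(T_{\bfg}(r))$ for all $i$. Put $u_i=g_i/g_0$, so
that $T_{u_i}(r)\le T_{\bfg}(r)+{\rm O}(1)$.

Some $u_i$ is transcendental. Otherwise $T_{\bfg}(r)={\rm O}(\log r)$, so the
$g_i$ have no zeros and the rational functions $u_i$ are constant. Hence
$\log r={\rm o}(T_{\bfg}(r))$, and we may take $T=T_{\bfg}$ in
Section~\ref{sec:prelim}. Then $K\subset k$. The poles of $u_i'/u_i$ are simple
and lie among the zeros of $g_0g_i$, so \eqref{eq:ldl} shows that
$\bfu=(u_1,\dots,u_n)\in U^n$.

Let $G=F(1,x_1,\dots,x_n)$ and $h=G(\bfu)=F(\bfg)/g_0^d$. By
Lemma~\ref{resultant}, $G(\bfu t^{\bfb})=g_0^{-d}t^{\nu}F_{\bfb}(\bfg,t)$ is
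square-free for $\|\bfb\|\le L$. Since the zeros of $g_0$ form a thin set,
Proposition~\ref{multiple} gives
\begin{equation}\label{eq:distinct}
N^*_{F(\bfg)}(r)\le N^*_h(r)+S(r)\le\frac{\epsilon}{2q}\,T_{\bfg}(r)+S(r).
\end{equation}

As $\Phi(\bfg)\neq0$, no nonempty subsum of
$h=\sum_{\bfa\in I}\alpha_{\bfa}\bfg^{\bfa}/g_0^d$ is zero. By
Lemma~\ref{borel}(ii) there are $c_{\bfa,j}\in k$ with
\begin{equation}\label{eq:key}
\frac{\bfg^{\bfa}}{F(\bfg)}=\sum_{j=0}^{q-1}c_{\bfa,j}\frac{h^{(j)}}{h},
\qquad\bfa\in I.
\end{equation}
The poles of $h^{(j)}/h$ have order at most $j$. Therefore, at every $z\in\CC$,
\[
\ord_zF(\bfg)\le q+\min_{\bfa\in I}\ord_z\bfg^{\bfa}
+\sum_{\bfa,j}\max\{0,-\ord_zc_{\bfa,j}\}.
\]
The last term has counting function $S(r)$. In case (a), the middle term has
counting function at most $d\sum_iN_{g_i}(0,r)=S(r)$. In case (b) the middle
term is zero, because every $x_i^d$ occurs in $F$ and the $g_i$ have no common
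zero. Summing over the multiple zeros of $F(\bfg)$ and using
\eqref{eq:distinct}, we obtain
\begin{equation}\label{eq:excess}
N_{F(\bfg)}(0,r)-N^{(1)}_{F(\bfg)}(0,r)\le qN^*_{F(\bfg)}(r)+S(r)
\le\frac{\epsilon}{2}\,T_{\bfg}(r)+S(r).
\end{equation}
This proves \eqref{eq:main1}.

In case (b), \eqref{eq:key} applies to each $g_i^d/F(\bfg)$. By \eqref{eq:ldl}
and \eqref{eq:height}, these functions have proximity function $S(r)$. Integrate
the inequality
\[
d\log\max_i|g_i|\le\log|F(\bfg)|
+\sum_{i=0}^n\log^+\Bigl|\frac{g_i^d}{F(\bfg)}\Bigr|
\]
over $|z|=r$. Jensen's formula gives $dT_{\bfg}(r)\le N_{F(\bfg)}(0,r)+S(r)$,
and \eqref{eq:main2} follows from \eqref{eq:excess}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:deg}

Let $J=\det(\partial F_i/\partial x_j)_{0\le i,j\le n}$, a form of degree
$\sum(d_i-1)\ge1$. Put $e=\lcm(d_0,\dots,d_n)$ and $P_i=F_i^{e/d_i}$. We regard
$\pi=(P_0,\dots,P_n)$ as a map from the affine space $\overline K^{\,n+1}$ to
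itself. Its Jacobian determinant is a multiple of $J$.

\smallskip
\textbf{Step 1}: \emph{The branch hypersurface.}
Evaluate the coefficients at $z_0$, fix $j$, and let $p\in\CC^{n+1}\setminus\{0\}$
be a common zero of the $F_i$ with $i\ne j$. The $n$ differentials $(dF_i)_p$,
$i\neq j$, are independent, and by Euler's identity they vanish on the vector
$p$. On the other hand $(dF_j)_p(p)=d_jF_j(p)\ne0$. Hence $J(p)\ne0$. It follows
that the resultant of any $n+1$ of the forms $F_0,\dots,F_n,J$ is nonzero at
$z_0$, and so is a nonzero element of $K$. Thus no $n+1$ of these forms have a
nontrivial common zero over $\overline K$. In particular $J\neq 0$.

By the Nullstellensatz there are an integer $\rho\ge e$ and forms $C_{ji}$ of
degree $\rho-e$ over $K$ such that
\begin{equation}\label{eq:null}
x_j^{\rho}=\sum_{i=0}^nC_{ji}P_i,\qquad 0\le j\le n.
\end{equation}
So $\pi$ is finite and surjective, and the cone $\pi([J=0])$ is a hypersurface
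defined over $K$. Let $A\in K[y_0,\dots,y_n]$ be its reduced equation. It can be
computed by elimination, and $\deg A\le e^{n-1}\deg J$ by B\'ezout's theorem.
Since $J$ has no nontrivial zero in common with $n$ of the $F_i$, the form $A$
vanishes at no standard basis vector. Hence each $y_i^{\deg A}$ occurs in $A$.
So $A$ has no monomial factor, and $A,y_0,\dots,y_n$ are in weakly general
position.

\smallskip
\textbf{Step 2}: \emph{Ramification.}
Let $G$ be an irreducible factor of $J$ in $K[\bfx]$. It has no repeated factor
over $\overline K$, and $A\circ\pi=GH$ for a form $H$ over $K$ with
\begin{equation}\label{eq:degH}
\deg H\le e\deg A-1.
\end{equation}
We claim that $G\mid H$. Let $p$ be a general point of a component of $[G=0]$.
The restriction of $\pi$ to $[G=0]$ is finite and the characteristic is zero, so
$d\pi_p$ is injective on the tangent space $\ker dG_p$. As $J(p)=0$, there is a
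vector $\xi\ne0$ with $d\pi_p(\xi)=0$, and then $dG_p(\xi)\ne0$. From
\[
0=d(A\circ\pi)_p(\xi)=H(p)\,dG_p(\xi)
\]
we get $H(p)=0$, which proves the claim. Writing $H=GH_1$, we have
\begin{equation}\label{eq:square}
H^2=(A\circ\pi)H_1.
\end{equation}

\smallskip
\textbf{Step 3}: \emph{Conclusion.}
Let $\Phi$ be the form \eqref{eq:Phi} attached to $A$ and $\epsilon=1/(2e)$, and
put
\[
B:=\Phi\circ\pi.
\]
This form is nonzero because $\pi$ is surjective. It is divisible by
$F_0\cdots F_n$ and by $A\circ\pi$, it is effectively computable, and its degree
$e\deg\Phi$ is effectively bounded in terms of $n,d_0,\dots,d_n$.

Suppose that $\bff$ is as in the theorem and $B(\bff)\ne0$. Write
$\pi(\bff)=\phi\cdot\bfg$, where $\phi\in\MM^*$ and $g_0,\dots,g_n$ are entire
without common zeros. Let $\alpha$ run over the coefficients of the $P_i$ and
the $C_{ji}$. We have $\ord_z\phi=\min_i\ord_zP_i(\bff)$, and the $f_j$ have no
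common zero. So the homogeneity of the $P_i$ and \eqref{eq:null} give
\begin{gather*}
|\ord_z\phi|\le\sum_\alpha\max\{0,-\ord_z\alpha\},\\
\Bigl|\log\max_i|P_i(\bff)|-e\log\max_i|f_i|\Bigr|
\le\sum_\alpha\log^+|\alpha|+{\rm O}(1).
\end{gather*}
Each $\alpha$ lies in $K_{\bff}$. Hence the zeros and poles of $\phi$ have
counting function ${\rm o}(T_{\bff}(r))$, and Jensen's formula yields
\[
T_{\bfg}(r)=eT_{\bff}(r)+{\rm o}(T_{\bff}(r)).
\]
Thus $\bfg$ is nonconstant, $K\subset K_{\bfg}$ and $\Phi(\bfg)\ne0$. Moreover
$N^{(1)}_{g_i}(0,r)={\rm o}(T_{\bfg}(r))$ by \eqref{eq:few}.
Theorem~\ref{thm1}(b) gives
\[
N^{(1)}_{A(\bfg)}(0,r)\ge_{\exc}
\bigl(e\deg A-\tfrac12\bigr)T_{\bff}(r)+{\rm o}(T_{\bff}(r)).
\]
On the other hand, $H(\bff)\ne0$ since $H\mid B$, and \eqref{eq:square} gives
$H(\bff)^2=\phi^{\deg A}A(\bfg)H_1(\bff)$. So every zero of $A(\bfg)$ is a zero
of $H(\bff)$, a pole of $\phi$, or a pole of a coefficient of $H_1$. By the
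First Main Theorem and \eqref{eq:degH},
\[
N^{(1)}_{A(\bfg)}(0,r)\le N_{H(\bff)}(0,r)+{\rm o}(T_{\bff}(r))
\le(e\deg A-1)T_{\bff}(r)+{\rm o}(T_{\bff}(r)).
\]
The last two displays contradict each other. Hence $B(\bff)=0$. \qed

\section{Proof of Theorem \ref{thm3}}

Since $F_0\cdots F_n$ divides $B$, the defects are defined, and
$\delta_{\bff}(D_i)\le\delta^{(1)}_{\bff}(D_i)\le1$. If the truncated defects
had sum $n+1$, each of them would equal $1$. This is condition \eqref{eq:few},
so Theorem~\ref{thm2} would give $B(\bff)=0$, contrary to the assumption. \qed

\end{document}
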